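# Exact stability threshold and long-time fate of persistent currents in an open-dissipative ring condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistent currents of an incoherently pumped exciton-polariton condensate become linearly unstable above a critical angular momentum. For the one-dimensional condensate–reservoir model on a uniformly pumped ring, we find this threshold in closed form and prove that it is also the threshold of nonlinear asymptotic stability. Relaxation below it is algebraic, because the damping has no gap. We then show that uniform currents are the only stable recurrent states of the model. A generic solution of any amplitude either relaxes to a current that does not exceed the threshold, or has unbounded kinetic energy. Any nonconstant potential, however weak, makes the second outcome generic.

*Introduction.* – Quantized flow around a ring is a standard test of superfluidity, and long-lived currents have been observed in atomic condensates [1]. Polariton condensates also support circulating states [2,3], but they must be replenished continuously from an excitonic reservoir [4]. Their stability therefore cannot be deduced from a conserved energy.

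Li, Fraser, Yakimenko and Ostrovskaya [5] studied this problem in a one-dimensional reduction of an optically induced annular trap. They located a critical winding number $m_{ds}$ from the roots of a cubic dispersion relation, and followed the nonlinear evolution numerically. For a condensate at rest, an analytic linear criterion is known [6], and the unstable regime has been studied extensively [7–9]. Flow relative to a reservoir can also destabilize a resonantly driven fluid [10].

Much less has been proved about the nonlinear equations. Antonelli *et al.* [11] established global existence with an exponentially growing energy bound, and stability of the condensate at rest against spatially uniform perturbations. They left uniform-in-time energy bounds open. Asymptotic stability against nonuniform perturbations was recently proved for a nonlinearly damped Schrödinger equation [12], which has neither pump nor reservoir.

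In this work we determine $m_{ds}$ exactly for every ring radius (Theorem 1), prove nonlinear stability below it and instability above it (Theorem 2), and classify the generic long-time behaviour (Theorem 3). We assume neither weak interactions nor a fast reservoir. Theorem 3 also shows that the uniform bounds sought in Ref. [11] fail, even for individual solutions, at all parameters above the condensation threshold.

*The steady currents.* – We use the ring model of Ref. [5], with $\hbar$, the polariton mass and the loss rate $\gamma_c$ equal to one, and allow a real potential $V(x)$:

$$
\begin{aligned}
i\Psi_t&=\Big[-\tfrac12\partial_x^2+V+g_c|\Psi|^2+g_Rn_R+\tfrac i2(Rn_R-1)\Big]\Psi,\\
\partial_tn_R&=P-(\gamma_R+R|\Psi|^2)n_R .
\end{aligned}
$$

Here $x$ is arc length on a ring of radius $r_0$. The constants $g_c,g_R,R,\gamma_R,P$ are positive, and $\bar P=PR/\gamma_R>1$. Set

$$
\Gamma=\gamma_R\bar P,\qquad s=\Gamma-\gamma_R,\qquad g=g_cs/R,\qquad \alpha=2g_R/R .
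$$

With $\Psi=\sqrt{s/R}\,e^{-ig_Rt/R}\psi$ and $n=Rn_R$, the model becomes

$$
\psi_t=\tfrac i2\psi_{xx}-i\Phi\psi+h\psi,\qquad n_t=\Gamma-wn, \tag{1}
$$

where

$$
\rho=|\psi|^2,\quad \sigma=\rho-1,\quad h=\tfrac12(n-1),\quad w=\gamma_R+s\rho,\quad \Phi=V+g\sigma+\alpha h .
$$

The net gain $h$ obeys

$$
h_t=-wh-\tfrac s2\sigma,\qquad h_{xt}=-wh_x-\tfrac s2n\rho_x. \tag{2}
$$

For $V=0$, the steady currents are $n=1$, $\psi_m=e^{i(vx-v^2t/2)}$, with $v=m/r_0$ and integer $m$. A constant $V$ only shifts the frequency.

We write $\langle f\rangle$ for the ring average, $\|f\|^2=\langle|f|^2\rangle$, and $\|f\|_\ell$ for the norm of the Sobolev space $H^\ell$. The supremum norm is $\|f\|_\infty$, and $\partial^{-1}f$ is the zero-mean primitive of $f-\langle f\rangle$. The sign $\lesssim$ means inequality up to a constant. We take $V\in H^1$, and the phase space $\mathcal X$ consists of all $(\psi,n)\in H^1\times H^1$ with $n>0$.

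*Excitation spectra.* – Let $V=0$. Near a current, write

$$
\psi=\psi_me^{i\vartheta(t)}(1+z),\qquad z=p+iq,\qquad\langle q\rangle=0 .
$$

With $f=(1-i\alpha)h-ig\sigma$, Eq. (1) gives

$$
z_t+vz_x-\tfrac i2z_{xx}=(f-i\dot\vartheta)(1+z),\qquad
\dot\vartheta=\frac{{\rm Im}\langle f(1+z)\rangle}{1+\langle p\rangle}. \tag{3}
$$

Thus $U=(z,h)$ solves $U_t=AU+N(U)$, where $A$ is linear and $N$ is at least quadratic and contains no derivatives. For small supremum norms and integer $\ell\ge0$,

$$
\|N(U)\|_\ell\lesssim\|U\|_\infty\|U\|_\ell,\qquad
\|N(U)-N(U')\|\lesssim(\|U\|_\infty+\|U'\|_\infty)\|U-U'\| . \tag{4}
$$

On the harmonic $e^{i\kappa x}$, with $\kappa=k/r_0\neq0$ and $D=\partial_t+i\kappa v$, the linear system is

$$
Dp=\tfrac{\kappa^2}2q+h,\qquad Dq=-\big(\tfrac{\kappa^2}2+2g\big)p-\alpha h,\qquad h_t=-\Gamma h-sp . \tag{5}
$$

This is equivalent to the Bogoliubov–de Gennes matrix of Ref. [5]. For $\kappa=0$ it is replaced by the damped oscillator $p_t=h$, $h_t=-\Gamma h-sp$.

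Introduce

$$
\kappa_0^2=\frac{2\Gamma}{\alpha}=\frac{R\gamma_R\bar P}{g_R},\qquad
c^2=g-\frac s{\kappa_0^2}=\frac sR\Big(g_c-\frac{g_R}{\gamma_R\bar P}\Big),
$$

where $c^2$ may be negative, and

$$
\beta=\frac{\kappa^2}{\kappa_0^2},\qquad u=\frac{\beta v}{1+\beta},\qquad d=\frac{\kappa^2}2+2c^2-2u^2 .
$$

Replace $q$ by $y=q-(\alpha/\Gamma)h+(2iu/\kappa)p$. The coefficient of $h$ in $Dy$ is $(2i/\kappa)[u+\beta(u-v)]=0$, so Eq. (5) becomes

$$
Dy=i\kappa uy-dp,\qquad Dp=-i\kappa up+\tfrac{\kappa^2}2y+(1+\beta)h,\qquad h_t=-\Gamma h-sp .
$$

For $d\ne0$ it follows that

$$
Q_\kappa=\frac{1}{1+\beta}\Big(\frac{\kappa^2}{2d}|y|^2+|p|^2\Big)+\frac{|h|^2}s
\quad\text{obeys}\quad \dot Q_\kappa=-\frac{2\Gamma}s|h|^2 . \tag{6}
$$

The same identity holds for $Q_0=|p|^2+|h|^2/s$.

A solution with $h\equiv0$ has $p\equiv0$ and hence $y\equiv0$. Equation (6) therefore excludes imaginary eigenvalues. Integrating it to $t=\pm\infty$ shows that $Q_\kappa$ is positive definite on the decaying subspace and negative definite on the growing subspace. Its signature then fixes their dimensions. All three modes decay if $d>0$, and exactly one grows if $d<0$. If $d=0$, the variable $y$ oscillates freely at frequency $\kappa v/(1+\beta)$ and the other two modes decay. Requiring $d>0$ for all $k\neq0$ gives the following result.

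**Theorem 1.** *Let*

$$
M=\min_{k=1,2,\dots}\Big(c^2r_0^2+\frac{k^2}4\Big)\Big(1+\frac{\kappa_0^2r_0^2}{k^2}\Big)^2 . \tag{7}
$$

*If $m^2<M$, every excitation of the current $m$ decays, apart from the global phase. If $m^2>M$, some excitation grows exponentially. Thus $m_{ds}=\sqrt M$ when $M\geq0$, and all currents are unstable when $M<0$.*

The two regimes identified in Ref. [5] correspond to the two signs of $c^2$.

*Regime I* has $c^2<0$. All currents are unstable if $2|c|r_0>1$, whereas smaller rings have $M>0$.

*Regime II* has $c^2>0$. As a function of continuous $\kappa$, the expression in Eq. (7) has a single minimum, at the positive root of $\kappa^4-\kappa_0^2\kappa^2-8c^2\kappa_0^2=0$. Its position and the corresponding velocity are

$$
\kappa_*^2=\frac{\kappa_0^2}2(1+Z),\qquad
v_c^2=\frac{\kappa_0^2}{32}\,\frac{(Z+3)^3}{Z+1},\qquad Z=\sqrt{1+\frac{32c^2}{\kappa_0^2}} . \tag{8}
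$$

The minimizing $k$ is a positive integer adjacent to $\kappa_*r_0$. Hence $m_{ds}\ge r_0v_c$, and $m_{ds}/r_0\to v_c$ as $r_0\to\infty$. Since $v_c\to\kappa_0$ as $c\to0$, the critical velocity of an infinite ring jumps from $\kappa_0$ to zero between the regimes.

We also need the spectrum at large $|\kappa|$. In the variables $(p+iq,\,p-iq,\,h)$, the matrix of Eq. (5) is

$$
A_\kappa=-i\,{\rm diag}\Big(\kappa v+\frac{\kappa^2}2,\ \kappa v-\frac{\kappa^2}2,\ 0\Big)+
\begin{pmatrix}-ig&-ig&1-i\alpha\\ ig&ig&1+i\alpha\\ -s/2&-s/2&-\Gamma\end{pmatrix}.
$$

The diagonal entries are separated by distances of order $\kappa^2$, so a matrix $1+O(\kappa^{-2})$ diagonalizes $A_\kappa$. Second-order perturbation theory gives the eigenvalues

$$
{\rm Re}\,\lambda_\pm=-\frac{\alpha s}{\kappa^2}+O(|\kappa|^{-3}),\qquad \lambda_R=-\Gamma+O(\kappa^{-2}). \tag{9}
$$

The damping thus vanishes at short wavelengths. The usual principle of linearized stability requires a spectral gap and does not apply.

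*Balance laws.* – Two exact identities take the place of a gap. They hold for any $V$.

Since $H^1$ is an algebra, Eq. (1) has a unique local solution in either time direction, depending continuously on the data and on $V$. We may therefore derive identities for smooth solutions and extend them by approximation. For $t\geq0$ we have $0<n\le\max(\|n(0)\|_\infty,\bar P)$ and

$$
\frac d{dt}\langle s\rho+n\rangle=\Gamma-\langle s\rho+\gamma_Rn\rangle,
$$

so $\langle\rho\rangle$ is bounded.

The function $F=\langle s\rho+n-\ln n\rangle\geq1$ satisfies

$$
\dot F=\Gamma\langle1-1/n\rangle-\gamma_R\langle n-1\rangle=2s\langle h\rangle-4\Gamma\langle h^2/n\rangle .
$$

The accumulated mean gain $G(t)=\int_0^t\langle h\rangle\,dt'$ therefore obeys the first identity,

$$
2s\,G(t)=F(t)-F(0)+4\Gamma\int_0^t\langle h^2/n\rangle\,dt'. \tag{10}
$$

For the second, let $J={\rm Im}(\bar\psi\psi_x)$. Equation (1) implies

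$$
\rho_t+J_x=2h\rho,\qquad J_t+\big(|\psi_x|^2-\tfrac14\rho_{xx}\big)_x=-\rho\Phi_x+2hJ .
$$

Set $b=\partial^{-1}h$, $S=\partial^{-1}\sigma$, and

$$
H=\big\langle\tfrac12|\psi_x|^2+V\rho+\tfrac g2\sigma^2+\alpha h\sigma\big\rangle,\qquad
\mathcal E=H-\langle bJ\rangle+\Big\langle\frac{h_x^2}{4sn}\Big\rangle+\frac s4\|S\|^2 .
$$

The term containing $h_x^2$ is taken from Ref. [11]. The term $\langle bJ\rangle$ is a correction of the type used for Schrödinger operators by Doi [13], and it replaces the local gain by its average. The four parts evolve according to

$$
\begin{aligned}
\dot H&=\langle h|\psi_x|^2\rangle+\tfrac12\langle h_x\rho_x\rangle+2\langle h\rho\Phi\rangle+\alpha\langle\sigma h_t\rangle,\\
\tfrac d{dt}\langle bJ\rangle&=\langle(h-\langle h\rangle)|\psi_x|^2\rangle+\tfrac14\langle h_x\rho_x\rangle-\langle b\rho\Phi_x\rangle+\langle(b_t+2bh)J\rangle,\\
\tfrac d{dt}\Big\langle\frac{h_x^2}{4sn}\Big\rangle&=-\tfrac14\langle h_x\rho_x\rangle-\Big\langle\Big(w+\frac\Gamma n\Big)\frac{h_x^2}{4sn}\Big\rangle,\\
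\tfrac d{dt}\tfrac s4\|S\|^2&=-\tfrac s2\langle SJ\rangle+s\langle S\,\partial^{-1}(h\rho)\rangle .
\end{aligned}
$$

Insert Eq. (2) and $b_t=-\partial^{-1}(wh)-sS/2$. The terms $\langle h_x\rho_x\rangle$ and $\langle SJ\rangle$ cancel, leaving

$$
\dot{\mathcal E}=\langle h\rangle\|\psi_x\|^2-\frac{\alpha s}2\|\sigma\|^2-\Big\langle\Big(w+\frac\Gamma n\Big)\frac{h_x^2}{4sn}\Big\rangle+\mathcal R, \tag{11}
$$

$$
\mathcal R=\langle h(2\rho\Phi-\alpha w\sigma)\rangle+\langle b\rho\Phi_x\rangle+\big\langle J\,[\partial^{-1}(wh)-2bh]\big\rangle+s\langle S\,\partial^{-1}(h\rho)\rangle .
$$

In estimating $\mathcal R$ we use $\langle b\rho\rho_x\rangle=-\frac12\langle(h-\langle h\rangle)(\rho^2-1)\rangle$.

The bounds on $n$ and $\langle\rho\rangle$ make $b$, $S$, $\partial^{-1}(wh)$ and $\partial^{-1}(h\rho)$ uniformly bounded, and give $\|\rho\|^2\lesssim1+\|\psi_x\|$. Hence

$$
\dot{\mathcal E}\lesssim1+\|\psi_x\|^2+\|h_x\|^2\lesssim\mathcal E+C .
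$$

Every solution in $\mathcal X$ thus exists for all $t\ge0$, as shown for $V=0$ in Ref. [11].

*Dynamical stability.* – We can now show that Eq. (7) governs the nonlinear problem. Let $\mathcal C_m=\{(e^{i(vx+\vartheta)},1):\vartheta\in\mathbb R\}$ denote the current $m$ with arbitrary phase.

**Theorem 2.** *Let $V=0$.*

*(a) Suppose $m^2<M$. If $\|\psi-\psi_m\|_1+\|n-1\|_1$ has a sufficiently small initial value $\delta$, it stays below $C\delta$ for all $t\ge0$. Moreover, $(\psi/\psi_m,n)$ converges uniformly to a constant $(e^{i\vartheta_\infty},1)$.*

*(b) Suppose $m^2<M$, and let $\ell\ge3$ be an integer. If $\|U(0)\|_\ell$ is sufficiently small, then $\|U(t)\|\le C(1+t)^{-\ell/2}\|U(0)\|_\ell$. The exponent in this estimate is optimal.*

*(c) Suppose $m^2>M$. For some $\eta>0$, the initial states whose solutions stay within uniform distance $\eta$ of $\mathcal C_m$ for all $t\geq 0$ form a closed, nowhere dense set $\mathcal S_m\subset\mathcal X$. In particular, the current is unstable.*

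*Proof of (a).* Suppose that $\|U\|_1\le\eta$ and $|G|\le1$ on $[0,T]$, with $\eta$ small. The constants below are independent of $T$, $\eta$ and $\delta$. Define

$$
|U|_-^2=\|z\|_{-1}^2+\|h\|^2,\quad \Delta=\|z\|+\|h\|_1,\quad I=\int_0^T\Delta^2dt,\quad\Lambda=\delta^2+\eta I .
$$

We first control the reservoir. The ratio $\kappa^2/d$ is bounded above and below by positive constants, and the change of variables $q\mapsto y$ and its inverse are uniformly bounded. Thus $\sum_\kappa Q_\kappa$ is equivalent to $|U|_-^2$. By Eqs. (4) and (6), its derivative along the nonlinear flow is $-(2\Gamma/s)\|h\|^2+O(\eta\|U\|^2)$. Therefore

$$
\sup_{[0,T]}|U|_-^2+\int_0^T\|h\|^2dt\lesssim\Lambda . \tag{12}
$$

Next we control phase fluctuations by density fluctuations. Equations (4) and (5) give

$$
\frac d{dt}\langle\partial^{-1}p\;\partial^{-1}q\rangle=\tfrac12\|q\|^2+O\big(\|p\|^2+\|h\|\|z\|+\eta\|U\|^2\big).
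$$

The differentiated quantity is $O(|U|_-^2)$, and $2p=\sigma-|z|^2$. Integration and Eq. (12) yield

$$
\int_0^T\|z\|^2dt\lesssim\Lambda+\int_0^T\|\sigma\|^2dt . \tag{13}
$$

Finally we apply Eq. (11) to $\mathcal E_m=\mathcal E-v^2\langle\rho\rangle/2$. With $j=q_x+{\rm Im}(\bar zz_x)$,

$$
J=v\rho+j,\qquad|\psi_x|^2=|z_x|^2+2vj+v^2\rho .
$$

Here $|\langle j\rangle|\le\|z\|\|z_x\|$. Integration by parts gives $\langle\varphi J\rangle=v\langle\varphi\rangle+O(\|\varphi\|_1\|z\|)$ for any $\varphi\in H^1$. It follows that

$$
\mathcal E_m=\tfrac12\|z_x\|^2+\Big\langle\frac{h_x^2}{4sn}\Big\rangle+O(\|U\|\|U\|_1)\ \ge\ c_1\|U\|_1^2-C|U|_-^2 \tag{14}
$$

with $c_1>0$. The last step uses $\|U\|^2\lesssim|U|_-\|U\|_1$ and Young's inequality.

The zero-mean functions $b$, $\partial^{-1}(wh)$ and $\partial^{-1}(h\rho)$ have $H^1$ norms of order $\|h\|$, so every term of $\mathcal R$ is $O(\|h\|\Delta)$. By the expansion in Eq. (14), $\|z_x\|^2-2\mathcal E_m=O(\Delta)$, and hence

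$$
\langle h\rangle\|\psi_x\|^2-v^2\langle h\rho\rangle=2\langle h\rangle\mathcal E_m+O(\|h\|\Delta).
$$

Equation (11) now gives, with $c_2>0$,

$$
\dot{\mathcal E}_m-2\dot G\,\mathcal E_m+c_2\big(\|\sigma\|^2+\|h_x\|^2\big)\le C\|h\|\Delta .
$$

Multiply by $e^{-2G}$, integrate, and use Eqs. (12)–(14). The result is

$$
\|U(T)\|_1^2+I\lesssim\Lambda+\sqrt{\Lambda I}\lesssim\delta^2+\delta\sqrt I+\sqrt\eta\,I .
$$

For a fixed small $\eta$, this implies $\|U(T)\|_1^2+I\lesssim\delta^2$. Equation (10) then gives $|G(T)|\lesssim\delta$. If $\delta\ll\eta$, both assumed bounds are strictly improved, so by continuity they hold for all time.

The function $\|U\|^2$ is integrable in time. Its derivative is bounded because the differential part of $A$ is skew-symmetric. Hence $\|U\|\to0$, and interpolation gives $\|U\|_\infty\to0$. By Eq. (10), $G$ converges. Equations (2) and (3) give

$$
\dot\vartheta=-\alpha\langle h\rangle-g\langle\sigma\rangle+O(\|U\|^2),\qquad
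\tfrac s2\langle\sigma\rangle=-\tfrac d{dt}\langle h\rangle-\Gamma\langle h\rangle+O(\|U\|^2).
$$

Thus $\vartheta$ remains $O(\delta)$ and converges. ∎

*Proof of (b).* This is decay of regularity-loss type [14]. Theorem 1 and Eq. (9) give $|e^{tA_\kappa}|\lesssim e^{-c_3t/(1+\kappa^2)}$ with $c_3>0$. Thus $e^{tA}$ is uniformly bounded on each Sobolev space, and $\|e^{tA}U\|\lesssim(1+t)^{-\ell/2}\|U\|_\ell$.

Let $X$ be the supremum of $\|U\|_\ell+(1+t)^{\ell/2}\|U\|$ on $[0,T]$. Interpolation gives $\|U\|_\infty\lesssim X(1+t)^{1/4-\ell/2}$, which is integrable. Duhamel's formula and Eq. (4) then give $\|U(t)\|_\ell\lesssim\|U(0)\|_\ell+X^2$.

To estimate $\|U(t)\|$, split the Duhamel integral at $t/2$. Use the decay estimate on the earlier half and the $L^2$ bound on the later half. This yields $X\lesssim\|U(0)\|_\ell+X^2$, and the claim follows by continuity.

Any such estimate passes to the linear flow as the amplitude tends to zero. By Eq. (9), an eigenmode with $\kappa\simeq\sqrt t$ has $\|U(t)\|\gtrsim t^{-\ell/2}\|U(0)\|_\ell$, so the exponent is optimal. ∎

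*Proof of (c).* We use the Lyapunov–Perron argument. Let $\Pi$ be the spectral projection onto the finitely many growing modes. The spectral analysis above gives $\|e^{tA}(1-\Pi)\|\lesssim1$ and $\|e^{-tA}\Pi\|\lesssim e^{-2\lambda t}$ in $L^2$, for $t\ge0$ and some $\lambda>0$.

For two solutions starting in $\mathcal S_m$, the difference $Y=U-U'$ is bounded. With $\mathcal N=N(U)-N(U')$, it therefore satisfies

$$
Y(t)=e^{tA}(1-\Pi)Y(0)+\int_0^te^{(t-t')A}(1-\Pi)\mathcal N\,dt'-\int_t^\infty e^{(t-t')A}\Pi\mathcal N\,dt' .
$$

Since $\|\mathcal N\|\lesssim\eta\|Y\|$, for small $\eta$ we obtain $\sup_te^{-\lambda t}\|Y\|\lesssim\|(1-\Pi)Y(0)\|$. Adding a small nonzero element of the range of $\Pi$ to $U(0)$ thus takes the state out of $\mathcal S_m$. Such elements are trigonometric polynomials, so $\mathcal S_m$ has empty interior in $\mathcal X$. It is closed by continuity of the flow. ∎

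*Long-time dynamics.* – An unstable current might be expected to saturate into a modulated wave. The gain balance (10) prevents any such wave from being stable. In a stationary or rigidly rotating pattern it gives

$$
\langle h\rangle=\frac{2\Gamma}s\langle h^2/n\rangle,
$$

so a nonuniform reservoir always has positive mean gain. Fast polaritons sample this mean and are amplified, as in the spatial hole burning of lasers [15].

To make this precise, define the short-wave tail

$$
\mathcal T_K(t)=\Big(\sum_{|\kappa|\ge K}\kappa^2|\psi_\kappa(t)|^2\Big)^{1/2}.
$$

**Lemma.** *If $\|\psi\|_1+\|n\|_1\le B$ on $[0,T]$, then for $K\ge2$*

$$
\big|\mathcal T_K(T)-e^{G(T)}\mathcal T_K(0)\big|\le C(B,T)\,K^{-1/2}. \tag{15}
$$

*Proof.* We integrate by parts in time, as in nonlinear smoothing estimates for the Schrödinger equation [16]. The function $\chi=\psi_x$ satisfies

$$
\chi_t=\tfrac i2\chi_{xx}+W\chi-ig\psi^2\bar\chi+\psi\,[(1-i\alpha)h_x-iV_x],
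$$

where $W=(1-i\alpha)h-i[V+g(2\rho-1)]$. Put $a(t)=\exp\int_0^t\langle W\rangle\,dt'$, so that $|a|=e^G$. Then $\chi/a$ solves the free equation with three sources of the form $\varphi\xi$:

$$
(\varphi,\xi)=\Big(\frac{W-\langle W\rangle}a,\ \chi\Big),\quad\Big(\frac{-ig\psi^2}a,\ \bar\chi\Big),\quad\Big(\frac\psi a,\ (1-i\alpha)h_x-iV_x\Big).
$$

In each case $\varphi$ is bounded in $H^1$ and $\varphi_t$ in $H^{-1}$. Write $\xi_\kappa=e^{-i\tau\kappa^2t/2}\zeta_\kappa$, with $\tau=1,-1,0$ respectively. The equation for $\chi$ and Eq. (2) show that $\zeta$ and $\zeta_t$ are bounded in $L^2$.

The harmonics $|\kappa'|>K/2$ of $\varphi$ have total supremum norm $O(K^{-1/2})$, so they contribute $O(K^{-1/2})$ to the Duhamel integral. Up to a phase, the others contribute to the harmonic $\kappa$ the amount

$$
\sum_{|\kappa'|\le K/2}\int_0^Te^{i\Omega t}\varphi_{\kappa'}\zeta_{\kappa-\kappa'}\,dt,\qquad \Omega=\tfrac12\big[\kappa^2-\tau(\kappa-\kappa')^2\big].
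$$

The term $\kappa'=0$ is absent when $\tau=1$. Hence $|\Omega|\gtrsim K(1+|\kappa'|)$ for $|\kappa|\ge K$ in all three cases. Integrate by parts and take the $\ell^2$ norm in $\kappa$. By the Cauchy–Schwarz inequality, the result is bounded by

$$
\frac CK\,\sup_t\sum_{|\kappa'|\le K/2}\frac{|\varphi_{\kappa'}|+|\dot\varphi_{\kappa'}|}{1+|\kappa'|}\lesssim K^{-1/2}. \qquad ∎
$$

Call a solution *bounded* if $\sup_{t\geq0}\|\psi_x\|<\infty$. Equation (2) and $w\geq\gamma_R$ then bound $\|n\|_1$ as well. We say that a solution *relaxes to the current $m$* if its uniform distance to $\mathcal C_m$ tends to zero. A property is *generic* if it holds outside a countable union of nowhere dense subsets of $\mathcal X$.

**Theorem 3.** *Let $V\in H^1$ be real.*

*(a) If all solutions starting near a given state obey a common bound on $\|\psi_x\|$ for $t\geq0$, then $V$ is constant and the given solution relaxes to a current.*

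*(b) A generic solution either relaxes to a current with $m^2\le M$ or is unbounded. If $V$ is nonconstant, or if $M<0$, a generic solution is unbounded.*

*(c) Let $V$ be nonconstant, or let $V=0$ with $\psi(0)$ odd and $n(0)$ even in $x$. Then every solution with $\psi(0)\notin H^\ell$ for some $\ell<3/2$ is unbounded.*

*Proof.* Consider first a bounded solution with $\int_{t_j}^{t_j+1}\|h\|^2dt\to0$ for some $t_j\to\infty$. The solution is bounded in $H^1$ and its time derivative is bounded in $H^{-1}$. A subsequence of its time translates therefore converges uniformly, on a unit time interval, to a finite-energy solution with $n\equiv1$.

For this limit, Eq. (2) gives $\rho\equiv1$, and the continuity equation gives $J_x=0$. Thus $\psi_x=iJ\psi$ and $\psi=e^{i(vx+\vartheta(t))}$, where $vr_0$ is an integer that is constant by continuity. Equation (1) becomes $-\dot\vartheta=v^2/2+V(x)$. We conclude that $V$ is constant and that the limit lies in some $\mathcal C_m$.

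(a) Add $\delta e^{iKx}/K$ to $\psi(0)$, with $\delta>0$ small and fixed and $Kr_0$ a large integer. All these solutions obey a common bound $B$. Their initial differences from the given solution tend to zero in $L^2$. By Gronwall's inequality, their accumulated gains at any fixed time $T$ tend to $G(T)$. Their initial tails tend to $\delta$.

Letting $K\to\infty$ in Eq. (15) gives $\delta e^{G(T)}\le B$ for every $T$. By Eq. (10), $\int_0^\infty\|h\|^2dt<\infty$. The preceding compactness argument then applies to every sequence $t_j\to\infty$, so all limit points of the solution lie in $\bigcup_m\mathcal C_m$. The set of limit points is connected and these circles are separated, so it lies in one of them.

(b) The initial states with $\sup_t\|\psi_x\|\le L$ form a closed set, whose boundary is nowhere dense. Remove these boundaries for all integers $L$. Every remaining bounded solution satisfies the hypothesis of (a). This use of Baire category to obtain unbounded orbits follows Ref. [17].

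A solution relaxing to a current with $m^2>M$ lies in $\mathcal S_m$ at some integer time. The evolution map over a fixed time is continuous, and it is open because the equation is locally solvable backward. Preimages of $\mathcal S_m$ are therefore nowhere dense by Theorem 2(c). Removing these countably many sets proves (b).

(c) Suppose the solution is bounded. The conclusion of the compactness argument is impossible, either because $V$ is nonconstant or because parity forces $\psi=0$ at $x=0$ for all time. Hence $\liminf_{j\to\infty}\int_j^{j+1}\|h\|^2dt>0$, and Eq. (10) gives $G(j)\ge c_4j-C$ with $c_4>0$. Applying Eq. (15) on successive unit intervals, we find

$$
\mathcal T_K(0)\le e^{-G(j)}\mathcal T_K(j)+CK^{-1/2}\sum_{i=1}^je^{-G(i)} .
$$

As $j\to\infty$, this gives $\mathcal T_K(0)\lesssim K^{-1/2}$. Thus $\psi(0)\in H^\ell$ for every $\ell<3/2$, contrary to the hypothesis. ∎

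A bounded motion that is orbitally stable in $\mathcal X$ satisfies the hypothesis of (a). If it is also recurrent up to phase shifts and rotations, it must itself be a uniform current. The model therefore has no stable soliton, rotating density wave, limit cycle or quasiperiodic pattern. Part (b) also explains the observation of Ref. [5] that steady flow is not restored in Regime I, provided $2|c|r_0>1$.

*Conclusions.* – On a uniformly pumped ring, the current $m$ is nonlinearly asymptotically stable for $m^2<M$ and unstable for $m^2>M$, with $M$ given by Eq. (7). No other recurrent state is stable. This stability is fragile. Short waves are damped only at the rate $\alpha s/\kappa^2$, whereas any static defect leaves them a positive mean gain. Indefinitely stable circulation in an imperfect ring therefore requires an ingredient absent from Eq. (1), such as momentum-dependent loss or a nonuniform pump.

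These results concern the noiseless one-dimensional model, and we have not justified its reduction from two dimensions. The constants in Theorem 2 depend on $m$, the radius and the material parameters, and the marginal case $m^2=M$ is not decided. It also remains open whether generic solutions on a perfect ring are bounded when $M>0$.
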